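\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sm}[2]{\langle #1,#2\rangle}

\title{Conjugacy of periodic braids: A formula for the conjugating element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A braid is periodic when one of its nonzero powers is central. Birman, Gebhardt
and Gonz\'alez-Meneses proved that the conjugacy search problem for periodic
braids with $n$ strands and $l$ letters can be solved in time $O(l^3n^2\log n)$.
We give a short proof which uses only the classical Garside structure and treats
all periodic braids at once. A periodic braid is conjugated to a standard one by
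an explicit element: a greatest common divisor of at most $n$ braids, followed by
one simple braid which is found by sorting. The classification of periodic braids
is not assumed, and is obtained as a corollary.
\end{abstract}

\section{Introduction}

The {\it conjugacy decision problem} in a group asks whether two given elements
are conjugate, and the {\it conjugacy search problem} asks for an element which
conjugates the first to the second. We consider both problems in the braid group
on $n\geq 2$ strands,
$$
B_n=\left\langle \sigma_1,\ldots,\sigma_{n-1}\ \left|\
\begin{array}{ll}
\sigma_i\sigma_j=\sigma_j\sigma_i & (|i-j|\geq 2),\\
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1} & (1\leq i\leq n-2)
\end{array}\right.\right\rangle .
$$
Let $\Delta$ be the half twist. A braid $X$ is {\it periodic} if $X^m$ is a power
of $\Delta^2$ for some $m\geq 1$. Our purpose is to give a simpler proof of the
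main theorem of~\cite{BGGM}.

\begin{theorem}[Birman, Gebhardt, Gonz\'alez-Meneses]\label{T:main}
Suppose that $X,Y\in B_n$ are given by words of at most $l$ letters
$\sigma_i^{\pm1}$. An algorithm of complexity $O(l^3n^2\log n)$ carries out the
following steps.
\begin{enumerate}
\item[{\rm (1)}] Decide whether $X$ and $Y$ are periodic.
\item[{\rm (2)}] If both are, decide whether they are conjugate.
\item[{\rm (3)}] If they are conjugate, produce $C\in B_n$ with $Y=C^{-1}XC$.
\end{enumerate}
\end{theorem}

The earlier proofs start from the theorem of Ker\'ekj\'art\'o and
Eilenberg~\cite{Ker,Eil}, by which a periodic braid is conjugate to a power of
$\delta=\sigma_{n-1}\cdots\sigma_1$ or of $\varepsilon=\sigma_1\delta$.
In~\cite{BGGM} the first case is solved in the dual Garside structure~\cite{BKL},
using the bound of~\cite{BKL2} on iterated cycling and decycling. The second case
is translated, through the Artin-Tits group of type ${\bf B}_{n-1}$, into a
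problem about symmetric braids on $2n-2$ strands. Lee and Lee~\cite{LL1} found a
faster algorithm which stays within the dual structure of $B_n$. Their later
paper~\cite{LL3} is the most direct treatment known to us. It gives an explicit
conjugating element for each dual super summit element of $\varepsilon^r$, where
$r$ divides $n-1$. To reach that situation one still needs the classification,
cycling and decycling, and the results of~\cite{LL2} on super summit sets of
periodic elements.

The proof below uses none of these tools. It has two steps. First, a greatest
common divisor produces an increasing path in $B_n$ on which $X$ acts by
translation. Along this path the strands change places as if they were points of
a turning disc seen from the side. Second, we compare the path with an actual
rotation of concentric regular polygons, and find that the two differ by one
simple braid. The outcome is an element
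$$
C_X=\Big(\bigwedge_{j=0}^{d-1}X^j\Delta^{\lfloor -j\theta\rfloor}\Big)\cdot
(\mbox{a simple braid})
$$
such that $C_X^{-1}XC_X$ depends only on $n$ and the exponent sum of $X$. The
numbers $\theta$ and $d\leq n$ are read from the exponent sum.

The paper is arranged as follows. Section~\ref{S:known} lists the standard facts
that we assume. In Section~\ref{S:gcd} we construct the path and deduce step~(1)
of Theorem~\ref{T:main}. Section~\ref{S:proof} makes the comparison with a
rotation, which gives steps~(2) and~(3). Section~\ref{S:example} contains an
example.

\begin{remark}{\rm
Several ideas are borrowed. Obtaining a fixed point from the gcd or lcm of a
finite orbit is the device in Dehornoy's proof that braid groups are torsion
free~\cite{Deh}. The existence of our path is essentially Bestvina's theorem on
invariant simplices~\cite{Best,CMW}, and related subdivisions of the Garside
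structure appear in the work of Bessis~\cite{Bessis} and Haettel~\cite{Hae}. The
permutations along the path behave like the allowable sequences of Goodman and
Pollack~\cite{GP}. Rotating eigenvectors are used to study roots of $\Delta^2$ and
minimal length elements in~\cite{BM,HN}. For simple conjugates of $\delta$ and
$\varepsilon$ themselves, a conjugating element is already read from the
permutation in~\cite[\S3]{BGGM}. We use no result from these papers. What appears
to be new is the comparison in Section~\ref{S:proof} and the resulting formula
for $C_X$.}
\end{remark}

\section{Known results on the classical Garside structure}\label{S:known}

A braid is {\it positive} if it is a product of generators $\sigma_i$ without
inverses, and $P\preccurlyeq Q$ means that $P^{-1}Q$ is positive. We write $e(P)$
for the exponent sum of $P$, so that $e(\Delta^2)=n(n-1)$. The strand of $P$ which
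starts at position $i$ ends at position $\varphi_P(i)$. Thus
$\varphi_{PQ}=\varphi_Q\circ\varphi_P$.

We assume the following facts, for which see~\cite{Gar,EM}
and~\cite[Chapter 9]{Eps}. The last two are needed only for running times, and
(G4) is recalled in this form in~\cite{GW}. As usual, simple braids are stored as
permutations, and an operation on integers of $O(\log nl)$ bits counts as one step.

\begin{enumerate}
\item[(G1)] The order $\preccurlyeq$ is a lattice order on $B_n$, whose greatest
common divisor is written $\wedge$. Left multiplication by any braid and right
multiplication by $\Delta$ are automorphisms of this lattice. The element
$\Delta^2$ is central.

\item[(G2)] One has $1\preccurlyeq P\preccurlyeq\Delta$ exactly when $P$ is
positive and no two of its strands cross more than once. Such a braid is called
{\it simple}. Each permutation is induced by a unique simple braid. In any positive
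word for $\Delta$, each pair of strands crosses once.

\item[(G3)] Each braid has a unique {\it left normal form}
$P=\Delta^pf_1\cdots f_r$, where the {\it factors}
$f_i=(f_i\cdots f_r)\wedge\Delta$ are simple and different from $1$ and $\Delta$.
A gcd with a power of $\Delta$ is a truncation: the left normal form of
$P\wedge\Delta^m$ is $\Delta^m$ if $m\leq p$, and
$\Delta^pf_1\cdots f_{\min(m-p,\,r)}$ otherwise.

\item[(G4)] If $P$ and $Q$ are in left normal form with $r$ and $r'$ factors, then
the left normal form of $PQ$ has at most $r+r'$ factors and can be computed in time
$O((r+1)(r'+1)\,n\log n)$. For a word of $l$ letters, the left normal form has at
most $l$ factors and can be computed in time $O(l^2n\log n)$.
\end{enumerate}

Call a vector $u=(u_1,\ldots,u_n)\in\R^n$ an {\it arrangement} if its entries are
distinct. We also view $u$ as a map $\{1,\ldots,n\}\to\R$, so that permutations are
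arrangements. The {\it rank} of $u_i$ is its position when the entries are sorted
increasingly. Given arrangements $u$ and $v$, let $\sm uv$ be the simple braid
which joins the rank of $u_i$ to the rank of $v_i$ for every $i$. The strands
labelled $i$ and $j$ cross in $\sm uv$ exactly when the pair $i,j$ changes order
from $u$ to $v$. Three rules follow at once from (G2).

\begin{enumerate}
\item[(R1)] $\sm{u\circ\varphi}{v\circ\varphi}=\sm uv$ for every permutation
$\varphi$.
\item[(R2)] $\sm uv\sm vw=\sm uw$, provided that no pair changes order twice along
$u,v,w$.
\item[(R3)] If $P\preccurlyeq Q\preccurlyeq P\Delta$, then
$Q=P\,\sm{\varphi_P}{\varphi_Q}$.
\end{enumerate}

\section{A greatest common divisor gives step (1) of Theorem~\ref{T:main}}
\label{S:gcd}

For any braid $X$, define a rational number $\theta$ and coprime integers $k$ and
$d\geq1$ by
\begin{equation}\label{E:theta}
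\theta=\frac{e(X)}{e(\Delta)}=\frac{2k}{d}.
\end{equation}

\begin{proposition}\label{P:path}
If $X$ is periodic, then the formula
$$
g(t)=\bigwedge_{j\in\Z}X^j\Delta^{\lfloor t-j\theta\rfloor}
$$
defines a nondecreasing map $g:\R\to(B_n,\preccurlyeq)$. It is constant on each
interval $[\frac rd,\frac{r+1}d)$ with $r\in\Z$, and it satisfies
$$
g(t+1)=g(t)\Delta,\qquad g(t+\theta)=Xg(t).
$$
Moreover $X^d=\Delta^{2k}$, and it suffices to take $0\leq j<d$ in the formula.
\end{proposition}

\begin{proof}
If $X^m=\Delta^{2p}$ with $m\geq1$, comparing exponent sums gives $2p=m\theta$. So
the terms of the gcd have period $m$ in $j$, and the gcd exists. Each term is
nondecreasing in $t$ and constant on the stated intervals, hence so is $g$. The two
identities follow from (G1), the second after replacing $j$ by $j+1$. They give
$X^dg(0)=g(2k)=g(0)\Delta^{2k}$. As $\Delta^2$ is central, $X^d=\Delta^{2k}$, and we
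may take $m=d$.
\end{proof}

For periodic $X$, put $x(t)=\varphi_{g(t)}$. We think of $x_i(t)$ as the position
of strand $i$ at time $t$. Proposition~\ref{P:path} gives
\begin{equation}\label{E:x}
x_i(t+1)=n+1-x_i(t),\qquad x(t+\theta)=x(t)\circ\varphi_X .
\end{equation}

\begin{lemma}\label{L:half}
For $i\neq j$ there is a time $\tau_{ij}\in\frac1d\Z$ such that $x_i(t)>x_j(t)$ if
and only if $t\in[\tau_{ij},\tau_{ij}+1)$ modulo $2$.
\end{lemma}

\begin{proof}
The positive braids $g(\frac{r-1}d)^{-1}g(\frac rd)$, for $r=1,\ldots,d$, have
product $\Delta$, in which the two strands cross once. So $x_i-x_j$ changes sign
exactly once in $(0,1]$, at a multiple of $\frac1d$. Now apply the first identity
in~(\ref{E:x}).
\end{proof}

In each cycle of $\varphi_X$, call {\it leader} the index $i$ for which $x_i(0)$ is
largest. Order the cycles from {\it lowest} to {\it highest} by the value of
$x_i(0)$ at their leaders. Thus a leader $i$ satisfies $x_i(0)>x_j(0)$ for every
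$j\neq i$ in its own cycle or in a lower one.

\begin{lemma}\label{L:cycles}
If $X$ is periodic, then all cycles of $\varphi_X$ have length $d$, except that the
lowest one may instead be a fixed point. In particular $d$ divides $n$ or $n-1$.
\end{lemma}

\begin{proof}
Let $i$ be the leader of a cycle of length $m$. Then $m$ divides $d$, since $X^d$ is
a pure braid. Unless the cycle is the lowest one and $m=1$, there is an index
$j\neq i$ in the same or a lower cycle. For every integer $b$, the permutation
$\varphi_X^{bm}$ fixes $i$ and sends $j$ to some $j'\neq i$ in the cycle of $j$.
By~(\ref{E:x}),
$$
x_i(bm\theta)=x_i(0)>x_{j'}(0)=x_j(bm\theta).
$$
By Lemma~\ref{L:half}, the subgroup of $\R/2\Z$ generated by $m\theta$ misses a
half-open interval of length~$1$. It is therefore trivial, so $d$ divides $m$.
\end{proof}

\medskip\noindent{\bf Algorithm A.}

Input: A word of at most $l$ letters representing $X\in B_n$.

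Output: Whether $X$ is periodic.

\begin{enumerate}
\item Compute $k$ and $d$ from~(\ref{E:theta}). If $d>n$, answer `no'.
\item Compute the left normal form of $X^d$. Answer `yes' if it is $\Delta^{2k}$,
and `no' otherwise.
\end{enumerate}

\begin{proposition}\label{P:A}
Algorithm A is correct and has complexity $O(l^3n^2\log n)$.
\end{proposition}

\begin{proof}
Correctness follows from Proposition~\ref{P:path} and Lemma~\ref{L:cycles}. Step~2
is reached only if $d\leq n$. Then either $k=0$ and $d=1$, or
$l\geq|e(X)|=|k|\,n(n-1)/d\geq n-1$. In both cases
\begin{equation}\label{E:d}
d\leq\min(n,\,l+1).
\end{equation}
By (G4), step~2 takes time $O(d^2l^2n\log n)$, which is $O(l^3n^2\log n)$
by~(\ref{E:d}).
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

In the first two subsections $X$ is periodic, and we keep the notation of
Section~\ref{S:gcd}.

\subsection{A rotation which follows the strands}

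Number the cycles of length $d$ from lowest to highest by $a=1,\ldots,q$, where
$q=\lfloor n/d\rfloor$, and let $i_a$ be the leader of cycle $a$. For
$i=\varphi_X^b(i_a)$ with $0\leq b<d$, define
\begin{equation}\label{E:defy}
t_i=\frac1{4d}-b\theta,\qquad y_i(t)=(2d)^a\,\sin\pi(t_i-t).
\end{equation}
If a fixed point $i$ is left over, put $y_i(t)=0$. Since $d\theta$ is an even
integer,
\begin{equation}\label{E:y}
y(t+1)=-y(t),\qquad y(t+\theta)=y(t)\circ\varphi_X .
\end{equation}

The picture behind this definition is a family of concentric regular $d$-gons of
rapidly growing radii, one for each cycle, with the leftover point at the center.
The polygons turn together, with all leaders on one ray, and $y_i$ is proportional
to the horizontal velocity of the vertex $i$. The shift $\frac1{4d}$ only serves to
avoid ties. The next lemma says that when strand $i$ overtakes strand $j$, it has
the greater velocity.

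\begin{lemma}\label{L:velocity}
The vector $y(0)$ is an arrangement, and $y_i(\tau_{ij})>y_j(\tau_{ij})$ for all
$i\neq j$.
\end{lemma}

\begin{proof}
Let $i$ lie in cycle $a$ and let $\tau\in\frac1d\Z$. Then $t_i-\tau$ is at distance
at least $\frac1{4d}$ from $\Z$. Since $\sin\frac{\pi}{4d}>\frac1{2d}$, we get
\begin{equation}\label{E:size}
(2d)^{a-1}<|y_i(\tau)|\leq(2d)^a .
\end{equation}
So indices in different cycles have different values $y_i(0)$. Within a cycle,
$y_i(0)=y_j(0)$ requires $t_i\equiv t_j$ or $t_i+t_j\equiv1$ modulo $2$. The first
congruence forces $i=j$. The second is impossible, because
$t_i+t_j\in\frac1{2d}+\frac1d\Z$. Hence $y(0)$ is an arrangement.

As $\tau_{ji}\equiv\tau_{ij}+1$ modulo $2$, the inequalities claimed for $(i,j)$
and for $(j,i)$ are equivalent by~(\ref{E:y}). So we may assume that $j$ lies in the
cycle of $i$ or in a lower one, and write $i=\varphi_X^b(i_a)$. Since
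$x(\frac1{4d})=x(0)$, equation~(\ref{E:x}) gives $x(t_i)=x(0)\circ\varphi_X^{-b}$.
Because $i_a$ is a leader, it follows that $x_i(t_i)>x_j(t_i)$. By
Lemma~\ref{L:half}, $t_i-\tau_{ij}$ lies in $[0,1)$ modulo $2$. It is not an integer,
so
$$
y_i(\tau_{ij})>0 .
$$
If $j$ lies in a lower cycle, then $|y_j(\tau_{ij})|<y_i(\tau_{ij})$
by~(\ref{E:size}). If $j$ lies in the same cycle, the same argument gives
$y_j(\tau_{ji})>0$, that is, $y_j(\tau_{ij})<0$.
\end{proof}

\subsection{Solving the conjugacy search problem for periodic braids}

\begin{proposition}\label{P:standard}
Let $C_X=g(0)\,\sm{x(0)}{y(0)}$. Then $C_X^{-1}XC_X$ depends only on $n$ and $e(X)$.
\end{proposition}

\begin{proof}
For $i\neq j$, the function $y_i-y_j$ is a sinusoid of period $2$, which is positive
at $\tau_{ij}$ by Lemma~\ref{L:velocity}. It therefore changes sign exactly once
between consecutive sign changes of $x_i-x_j$, and never at the same time. As $t$
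grows, the signs of $(x_i-x_j,\ y_i-y_j)$ go one step at a time around the circuit
$$
(+,+)\ \to\ (+,-)\ \to\ (-,-)\ \to\ (-,+)\ \to\ (+,+).
$$
The two signs agree just after a change of the first, and just before a change of
the second.

Call $t$ {\it regular} if $y(t)$ is an arrangement. This excludes only a discrete
set of times, and $0$ and $\theta$ are regular. For regular $t$, put
$$
h(t)=g(t)\,\sm{x(t)}{y(t)}.
$$
Then $h(0)=C_X$. Also $h(\theta)=XC_X$, by Proposition~\ref{P:path}, (\ref{E:x}),
(\ref{E:y}) and (R1).

Let $s<t\leq s+1$ be regular times, so close that each pair $i,j$ makes at most one
step around the circuit between them. By the observation above, no pair changes
order twice along $x(s),x(t),y(t)$, nor along $x(s),y(s),y(t)$. Using (R3), and then
(R2) twice, we obtain
$$
h(t)=g(s)\,\sm{x(s)}{x(t)}\sm{x(t)}{y(t)}
=g(s)\,\sm{x(s)}{y(t)}
=h(s)\,\sm{y(s)}{y(t)} .
$$
If $\theta\geq0$, every sufficiently fine subdivision $0=s_0<\cdots<s_N=\theta$ by
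regular times thus gives
$$
C_X^{-1}XC_X=h(0)^{-1}h(\theta)=\sm{y(s_0)}{y(s_1)}\cdots\sm{y(s_{N-1})}{y(s_N)} .
$$
If $\theta<0$, we get the inverse of the corresponding product over $[\theta,0]$.
By~(\ref{E:defy}), the list of functions $y_1,\ldots,y_n$ is determined, up to its
order, by $n$ and $\theta$. By (R1), that order does not affect the product.
\end{proof}

\begin{corollary}\label{C:conj}
Periodic braids $X,Y\in B_n$ are conjugate if and only if $e(X)=e(Y)$. In that case
$C=C_XC_Y^{-1}$ satisfies $Y=C^{-1}XC$.
\end{corollary}

\begin{proof}
Conjugation preserves the exponent sum. Conversely, if $e(X)=e(Y)$ then
$C_X^{-1}XC_X=C_Y^{-1}YC_Y$ by Proposition~\ref{P:standard}.
\end{proof}

\begin{remark}{\rm
This recovers the classification of periodic braids. By Lemma~\ref{L:cycles},
$e(X)=kn(n-1)/d$ is a multiple of $n-1=e(\delta)$ or of $n=e(\varepsilon)$. Since
$\delta^n=\varepsilon^{n-1}=\Delta^2$, Corollary~\ref{C:conj} shows that $X$ is
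conjugate to a power of $\delta$ or of $\varepsilon$.}
\end{remark}

It remains to evaluate $C_X$. The gcd is computed by Horner's rule.

\medskip\noindent{\bf Algorithm B.}

Input: A word of at most $l$ letters representing a periodic braid $X\in B_n$.

Output: The braid $C_X$, as a word in the letters $\sigma_i^{\pm1}$.

\begin{enumerate}
\item Set $G=\Delta^{\lfloor-(d-1)\theta\rfloor}$. For $j=d-2,\ldots,0$, replace $G$
by $\Delta^{\lfloor-j\theta\rfloor}\wedge XG$.
\item Compute $x(0)=\varphi_G$, the cycles of $\varphi_X$, and their leaders
$i_1,\ldots,i_q$.
\item Sort the numbers $y_i(0)$ defined by~(\ref{E:defy}).
\item Return $G\,\sm{x(0)}{y(0)}$.
\end{enumerate}

\begin{proposition}\label{P:B}
Algorithm B is correct and has complexity $O(l^3n^2\log n)$.
\end{proposition}

\begin{proof}
Left multiplication by $X$ preserves gcds, so step~1 ends with
$G=\bigwedge_{j=0}^{d-1}X^j\Delta^{\lfloor-j\theta\rfloor}=g(0)$. This proves
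correctness.

Keep $X$ and $G$ in left normal form. By (G3), each round of step~1 consists of one
multiplication and one truncation. As $X$ has at most $l$ factors, $G$ never has
more than $dl$. By (G4), step~1 takes time $O(d^2l^2n\log n)$. Step~2 takes time
$O(dln+n\log n)$.

Step~3 needs only integer arithmetic. Let $v_i\in[-\frac12,\frac12]$ be the multiple
of $\frac1{4d}$ which is congruent to $t_i$ or to $1-t_i$ modulo $2$, so that
$\sin\pi v_i=\sin\pi t_i$. By~(\ref{E:size}), the order of the numbers $y_i(0)$ is
the lexicographic order of the pairs $(a\cdot\operatorname{sign}v_i,\ v_i)$, where
$a$ is the number of the cycle of $i$, and a leftover fixed point receives $(0,0)$.
So step~3 takes time $O(n\log n)$.

Finally, $\Delta^{-l}\preccurlyeq X$ and $|\theta|\leq l$, hence
$\Delta^{-2dl}\preccurlyeq G\preccurlyeq1$. The output is thus a product of $O(dl)$
simple braids and copies of $\Delta^{-1}$. Bubble sort writes each of these as a
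word in time $O(n^2)$, so step~4 takes time $O(dln^2)$. By~(\ref{E:d}), all these
bounds are $O(l^3n^2\log n)$.
\end{proof}

\subsection{The complete algorithm}

\noindent{\bf Algorithm C.}

Input: Words of at most $l$ letters representing $X,Y\in B_n$.

Output: The answers to steps (1), (2) and (3) of Theorem~\ref{T:main}.

\begin{enumerate}
\item Run Algorithm A on $X$ and on $Y$, and report the answers. Stop unless both
are periodic.
\item If $e(X)\neq e(Y)$, report `not conjugate' and stop.
\item Run Algorithm B on $X$ and on $Y$. Report `conjugate' and return
$C=C_XC_Y^{-1}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Algorithm C is correct by Corollary~\ref{C:conj}. It has complexity
$O(l^3n^2\log n)$ by Propositions~\ref{P:A} and~\ref{P:B}.
\end{proof}

\section{An example}\label{S:example}

In $B_4$, take $X=\sigma_1\sigma_3\sigma_2\sigma_1$ and
$Y=\sigma_3\sigma_1\sigma_2\sigma_3$. Both are simple cube roots of $\Delta^2$, so
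$\theta=\frac23$ and $d=3$.

For $X$ we have $g(0)=1\wedge X\Delta^{-1}\wedge X^2\Delta^{-2}=X^{-1}$ and
$x(0)=(4,2,1,3)$. The permutation $\varphi_X$ fixes $2$ and has the cycle
$1\mapsto3\mapsto4\mapsto1$, whose leader is $1$. So
$$
y(0)=6\left(\sin\tfrac{\pi}{12},\ 0,\ -\sin\tfrac{5\pi}{12},\ \sin\tfrac{\pi}{4}\right),
$$
with ranks $(3,2,1,4)$. This gives $C_X=X^{-1}\sigma_3$.

For $Y$ we have $g(0)=Y^{-1}$ and $x(0)=(2,4,3,1)$. The cycle
$2\mapsto1\mapsto4\mapsto2$ has leader $2$, and $y(0)$ has ranks $(1,3,2,4)$. This
gives $C_Y=Y^{-1}\sigma_1\sigma_2\sigma_3$. The braid relations confirm that
$$
C_X^{-1}XC_X=\sigma_1\sigma_2\sigma_1\sigma_3
=\sigma_2\sigma_1\sigma_2\sigma_3=C_Y^{-1}YC_Y .
$$

\end{document}
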